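\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\def\f{\mathbf{f}}
\def\m{\mathbf{m}}
\def\N{\mathbb{N}}
\def\half{\tfrac12}
\newcommand{\hyp}[4]{{}_{#1}F_{#2}\!\left(\begin{matrix}#3\\#4\end{matrix}\,\bigg\vert\,x\right)}
\newcommand{\pert}[3]{F\!\left(\begin{matrix}#1\\#2\end{matrix}\,\bigg\vert\,#3\,\bigg\vert\,x\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the polynomially perturbed Clausen identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clausen's identity writes the square of ${}_2F_1(b,c;b+c+1/2;x)$ as a ${}_3F_2$ series. In 2025 Karp showed that the square is still hypergeometric when the bottom parameter is raised by $m$ and the coefficients are multiplied by a polynomial $F_m$ of degree $m$. He expressed the result through a product of Miller--Paris operators, using polynomial extensions of the theorems of Saalsch\"utz, Whipple and Dougall. We prove his theorem, including the operator formula, from Euler's transformation and Clausen's original identity alone. The coefficient of $x^k$ on either side turns out to be a linear function of the polynomial $j\mapsto F_m(j)F_m(k-j)$, and on a suitable basis the theorem reduces to Clausen's identity with shifted parameters. The proof also shows that the right hand side is a perturbation by a polynomial of degree at most $3m$, which answers a question of Karp.
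\end{abstract}

\section{Introduction and preliminaries}

Multiplying the $k$-th term of a hypergeometric series by $R(k)$, with $R$ rational, produces another hypergeometric series. Following Karp \cite{Karp}, we call it a \emph{rational perturbation} of the given series, or a \emph{polynomial perturbation} if $R$ is a polynomial, and write
$$
\pert{a_1,\ldots,a_p}{b_1,\ldots,b_q}{R}=\sum_{k=0}^{\infty}\frac{(a_1)_k\cdots(a_p)_k}{(b_1)_k\cdots(b_q)_k\,k!}R(k)x^k .
$$
Here $(a)_k=a(a+1)\cdots(a+k-1)$, and we will also need $[a]_k=a(a-1)\cdots(a-k+1)$. For $\f=(f_1,\ldots,f_r)$ and $\m=(m_1,\ldots,m_r)\in\N^r$ put $m=m_1+\cdots+m_r$, $(\f)_{\m}=(f_1)_{m_1}\cdots(f_r)_{m_r}$ and
$$
F_m(k)=\frac{(\f+k)_{\m}}{(\f)_{\m}}=\prod_{s=1}^{r}\frac{(f_s+m_s)_k}{(f_s)_k}.
$$
Perturbation by the polynomial $F_m$ thus appends the top parameters $\f+\m$ and the bottom parameters $\f$.

The study of such series goes back to the summation theorems of Minton \cite{Minton} and Karlsson \cite{Karlsson}. Miller and Paris \cite{MP} found the polynomial perturbation of Euler's transformation \cite[Theorem~2.2.5]{AAR}
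\begin{equation}\label{eq:Euler}
\hyp21{\alpha,\beta}{\kappa}=(1-x)^{\kappa-\alpha-\beta}\hyp21{\kappa-\beta,\kappa-\alpha}{\kappa}.
\end{equation}
Kim, Rathie and Paris \cite{KRP} did the same for Saalsch\"utz's sum, and Vyas and Fatawat \cite{VF} for the very well-poised theorems of Whipple and Dougall.

Our subject is Clausen's identity \cite[p.~116]{AAR}
\begin{equation}\label{eq:Clausen}
\left[\hyp21{b,c}{b+c+\half}\right]^2=\sum_{k=0}^{\infty}C_k(b,c)x^k,\qquad
C_k(b,c)=\frac{(2b)_k(2c)_k(b+c)_k}{(b+c+\half)_k(2b+2c)_k\,k!}.
\end{equation}
Askey \cite{Askey} computed the square when the bottom parameter is $b+c+3/2$, and Vidunas \cite{Vidunas} extended \eqref{eq:Clausen} by means of double series. Karp \cite[Theorem~1]{Karp} found its perturbation by $F_m$, which is Theorem~\ref{th:main} below. His proof, the only one we know, starts from the extended Saalsch\"utz sum and Whipple's transformation. It applies Bailey's transform $r$ times to reach the Vyas--Fatawat extension of Dougall's ${}_7F_6$ sum, specializes that sum, and continues the result from nonpositive integer values of $b$. More recently, Karp and Shukla \cite{KS} treated a companion problem, the product of ${}_2F_1(b,c;b+c+m+1/2;x)$ with a polynomial perturbation of itself, again starting from Whipple's transformation.

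The purpose of this paper is to prove Karp's theorem using no hypergeometric results other than \eqref{eq:Euler} and \eqref{eq:Clausen}. The coefficient of $x^k$ in the square is a linear function of $F_m(j)F_m(k-j)$, a polynomial of degree $m$ in $j(k-j)$. We show that Karp's product of operators telescopes to a linear function of the same polynomial. It is then enough to compare the two sides on $m+1$ basis elements, and we choose these so that each gives the square of a series covered by \eqref{eq:Clausen}.

Several ingredients have precedents. Expanding the perturbing polynomial in a factorial basis and transforming term by term is the method of Miller and Paris \cite{MP}. Closest to our reduction is that of Karp and Shukla \cite[Section~3]{KS}, who express their product through squares of derivatives of a ${}_2F_1$; to sum those squares they first extend Askey's formula. Bases made of products of two shifted factorials, and the splitting of a linear factor used in \eqref{eq:split}, appear in Rosengren's treatment of $6j$-symbols \cite{Rosengren}; see also Schlosser's well-poised Taylor expansions \cite{Schlosser}. The map $\Phi$ of Section~3 was suggested by the polynomial $\hat W_m$ in Karp's account of the Vyas--Fatawat sums.

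In Section~2 we evaluate the Miller--Paris operator on two families of polynomials. Section~3 contains the theorem, its proof and a corollary on the degree of the perturbation, and Section~4 a few further comments. Series are treated as formal power series. We use freely the relations
$$
(a)_n(a+n)_u=(a)_u(a+u)_n,\qquad (1-a-n)_n=(-1)^n(a)_n,\qquad (2a)_{2n}=4^n(a)_n(a+\half)_n,
$$
and the following formula, which is a shift of the summation index:
\begin{equation}\label{eq:shift}
\pert{\alpha,\beta}{\kappa}{[\cdot]_t}=\frac{(\alpha)_t(\beta)_t}{(\kappa)_t}\,x^t\,\hyp21{\alpha+t,\beta+t}{\kappa+t}.
\end{equation}

\section{Euler's transformation and the Miller--Paris operator}

Given $\alpha,\beta,\kappa$ and $M\in\N_0$, put
$$
\sigma=\kappa-\alpha-\beta-M,\qquad \alpha'=\alpha+\sigma,\qquad \beta'=\beta+\sigma,
$$
and assume that $(\alpha')_M(\beta')_M\ne0$. The \emph{second Miller--Paris operator} $\hat T_M=\hat T_M(\alpha,\beta;\kappa)$ sends a polynomial $P$ of degree at most $M$ to the polynomial $\hat T_M\{P\}$ of degree at most $M$ whose values at $n=0,\ldots,M$ are
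\begin{equation}\label{eq:B}
B_n(P)=\frac{1}{(\alpha')_n(\beta')_n}\sum_{i=0}^{n}\binom ni(\alpha)_i(\beta)_i(\kappa+i)_{n-i}(\sigma)_{n-i}P(i).
\end{equation}
This is the definition by Lagrange interpolation in \cite[Section~2.2]{Karp}, with the terminating series written out. The operator is linear and symmetric in $\alpha,\beta$. In the form \eqref{eq:B} it also makes sense when $\kappa$ is a nonpositive integer, a case that occurs in Theorem~\ref{th:main}.

\begin{lemma}\label{lm:T}
Let $t,u\in\N_0$ and $t+u=M$. Then for every $z$
\begin{align}
\hat T_M\big\{[\cdot]_t(\alpha+\cdot)_u\big\}(z)&=\frac{(\alpha)_M(\beta)_t}{(\alpha')_M(\beta')_t}\,[z]_t(\alpha'+z)_u,\label{eq:T1}\\
\hat T_M\big\{[\cdot]_t(\sigma+z-\cdot)_u\big\}(z)&=\frac{(\alpha)_t(\beta)_t(\sigma)_u}{(\alpha')_M(\beta')_M}\,[z]_t(\alpha'+z)_u(\beta'+z)_u.\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may take $\alpha,\beta,\kappa$ generic. Then \eqref{eq:B} is defined for all $n\ge0$, and multiplication by the binomial series gives
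$$
(1-x)^{-\sigma}\pert{\alpha,\beta}{\kappa}{P}=\sum_{n=0}^{\infty}\frac{(\alpha')_n(\beta')_n}{(\kappa)_n\,n!}B_n(P)x^n .
$$
Let $P=[\cdot]_t(\alpha+\cdot)_u$. Since $(\alpha)_i(\alpha+i)_u=(\alpha)_u(\alpha+u)_i$, formula \eqref{eq:shift} yields
$$
\pert{\alpha,\beta}{\kappa}{P}=\frac{(\alpha)_M(\beta)_t}{(\kappa)_t}\,x^t\,\hyp21{\alpha+M,\beta+t}{\kappa+t}.
$$
By \eqref{eq:Euler}, this ${}_2F_1$ equals $(1-x)^\sigma$ times the same ${}_2F_1$ with $\alpha',\beta'$ in place of $\alpha,\beta$. Using the last display again with $\alpha',\beta'$, we find that $B_n(P)$ is the right hand side of \eqref{eq:T1} at $z=n$, for every $n\ge0$. This proves \eqref{eq:T1}. These $M+1$ polynomials $P$ form a basis, because the $t$-th one vanishes at $0,\ldots,t-1$ and not at $t$. Hence $\hat T_M\{P\}(n)=B_n(P)$ for all $n\ge0$ and all $P$ of degree at most $M$.

Both sides of \eqref{eq:T2} are polynomials in $z$, so we may take $z=n\in\N_0$ and use \eqref{eq:B}. Note that $(\sigma)_{n-i}(\sigma+n-i)_u=(\sigma)_u(\sigma+u)_{n-i}$, and that passing from $M$ to $t$ adds $u$ to each of $\sigma,\alpha',\beta'$. The left hand side of \eqref{eq:T2} is therefore
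$$
(\sigma)_u\frac{(\alpha'+u)_n(\beta'+u)_n}{(\alpha')_n(\beta')_n}\,\hat T_t\big\{[\cdot]_t\big\}(n)
=(\sigma)_u\frac{(\alpha'+n)_u(\beta'+n)_u}{(\alpha')_u(\beta')_u}\cdot\frac{(\alpha)_t(\beta)_t\,[n]_t}{(\alpha'+u)_t(\beta'+u)_t},
$$
where we applied \eqref{eq:T1} with $M=t$. This is the right hand side.
\end{proof}

\section{The perturbed Clausen identity}

We state Karp's theorem with his product of operators written compactly. Put $M_0=0$, $M_s=m_1+\cdots+m_s$ and $f_{r+1}=b+c+m+1/2$. For $s=1,\ldots,r$ define
$$
U_sP=\hat T_{M_s}\big(1-k-f_{s+1},\,f_s+k/2-M_{s-1};\,1-k/2\big)\big\{(f_s+\cdot)_{m_s}P\big\}.
$$

\begin{theorem}[Karp]\label{th:main}
Whenever both sides are defined,
\begin{equation}\label{eq:main}
\left[\hyp{r+2}{r+1}{b,c,\f+\m}{b+c+m+\half,\f}\right]^2
=\frac{(\half)_m(b+c+\half)_m}{(b+\half)_m(c+\half)_m}\,\pert{2b,2c,b+c}{b+c+m+\half,2b+2c}{R},
\end{equation}
where $R$ is the rational function of $k$ given by
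\begin{equation}\label{eq:R}
R(k)=\frac{(\f+k)_{\m}(c+k/2)_m}{(\f)_{\m}^2\,(b+c+k/2)_m}\,\hat R(-b),\qquad
\hat R=\hat T_m\big(c,\,1/2-k/2;\,1-k/2\big)\big\{U_r\cdots U_1 1\big\}.
\end{equation}
\end{theorem}

The rationality of $R$ is clear from \eqref{eq:B}. We fix $k\in\N_0$ and compare the coefficients of $x^k$ in \eqref{eq:main}. They are rational in $b,c,\f$, so we may assume that $1,b,c,f_1,\ldots,f_r$ are linearly independent over $\mathbb Q$. No denominator below then vanishes. We abbreviate
$$
h=k/2,\qquad \delta=b+c+\half,\qquad \gamma=\delta+m=f_{r+1},\qquad \mathcal T=\hat T_m(c,\half-h;1-h).
$$

Let $j$ be a variable, and let $E_M$ be the space of polynomials of degree at most $M$ in $j(k-j)$. It has the basis
$$
\psi_t(j)=[j]_t[k-j]_t=\prod_{i=0}^{t-1}\big(j(k-j)-i(k-i)\big),\qquad t=0,\ldots,M.
$$
Since $(f+j)(f+k-j)=f(f+k)+j(k-j)$, we have for every $f$
\begin{equation}\label{eq:split}
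(f+j)(f+k-j)\,\psi_t=\psi_{t+1}+(f+t)(f+k-t)\,\psi_t .
\end{equation}
For $2f\notin\mathbb Z$, define a linear map $\Phi_{M,f}$ from $E_M$ to polynomials in $z$ of degree at most $M$ by
\begin{equation}\label{eq:Phi}
\Phi_{M,f}\,\psi_t=[h]_t\,[k+f-1]_t\,\frac{[z]_t\,(f+h-M+z)_{M-t}}{(f+h-M)_M},\qquad t=0,\ldots,M.
\end{equation}

The proof of the theorem consists of three lemmas. The first gives two rules for $\Phi$.

\begin{lemma}\label{lm:Phi}
Let $2f,2g\notin\mathbb Z$, $M,\mu\in\N_0$ and $G\in E_M$. Then
\begin{gather}
\hat T_M(1-k-g,\,f+h-M;\,1-h)\big\{\Phi_{M,f}\,G\big\}=\Phi_{M,g}\,G,\label{eq:move}\\
\Phi_{M+\mu,f+\mu}\big\{(f+j)_\mu(f+k-j)_\mu\,G\big\}=(f+k)_\mu\,(f+z)_\mu\,\Phi_{M,f}\,G.\label{eq:mult}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to take $G=\psi_t$. Apply \eqref{eq:T1} with $\alpha=f+h-M$, $\beta=1-k-g$, $\kappa=1-h$. Here $\alpha'=g+h-M$ and $\beta'=1-k-f$, so $(\beta)_t/(\beta')_t=[k+g-1]_t/[k+f-1]_t$. The operator therefore replaces $f$ by $g$ throughout \eqref{eq:Phi}, which is \eqref{eq:move}.

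Formula \eqref{eq:mult} follows by iteration from the case $\mu=1$. Directly from \eqref{eq:Phi},
\begin{align*}
\Phi_{M+1,f+1}\,\psi_{t+1}&=\frac{f+k}{f+h}\,(h-t)(z-t)\,\Phi_{M,f}\,\psi_t,\\
(f+k-t)\,\Phi_{M+1,f+1}\,\psi_t&=\frac{f+k}{f+h}\,(f+h+z-t)\,\Phi_{M,f}\,\psi_t .
\end{align*}
In view of \eqref{eq:split}, the case $\mu=1$ thus amounts to the identity
\[
(h-t)(z-t)+(f+t)(f+h+z-t)=(f+h)(f+z).\qedhere
\]
\end{proof}

These rules make the product of operators in \eqref{eq:R} telescope.

\begin{lemma}\label{lm:chain}
The polynomial $H(j)=F_m(j)F_m(k-j)$ belongs to $E_m$, and
\begin{equation}\label{eq:Rnew}
R(k)=\frac{(c+h)_m}{(b+c+h)_m}\,\mathcal T\big\{\Phi_{m,\gamma}H\big\}(-b).
\end{equation}
\end{lemma}

\begin{proof}
Let $G\in E_{M_{s-1}}$. Use \eqref{eq:mult} with $f=f_s$, $M=M_{s-1}$, $\mu=m_s$, and then \eqref{eq:move} with $f=f_s+m_s$, $g=f_{s+1}$, $M=M_s$. This gives
$$
(f_s+k)_{m_s}\,U_s\,\Phi_{M_{s-1},f_s}\,G=\Phi_{M_s,f_{s+1}}\big\{(f_s+j)_{m_s}(f_s+k-j)_{m_s}\,G\big\},
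$$
and the polynomial in braces lies in $E_{M_s}$. Starting from $1=\Phi_{0,f_1}1$ and taking $s=1,\ldots,r$ in turn, we get $(\f+k)_{\m}\,U_r\cdots U_11=(\f)_{\m}^2\,\Phi_{m,\gamma}H$. Substitute this in \eqref{eq:R}.
\end{proof}

What remains is a linear identity in which $\f$ no longer appears.

\begin{lemma}\label{lm:linear}
Put $A_j=(b)_j(c)_j/\big((\gamma)_j\,j!\big)$. For every $G\in E_m$,
\begin{equation}\label{eq:linear}
\sum_{j=0}^{k}A_jA_{k-j}\,G(j)=\frac{(\delta)_m^2\,C_k(b,c)}{(\delta+k)_m}\cdot
\frac{(\half)_m(c+h)_m}{(b+\half)_m(c+\half)_m(b+c+h)_m}\,\mathcal T\big\{\Phi_{m,\gamma}G\big\}(-b).
\end{equation}
\end{lemma}

\begin{proof}
For $t=0,\ldots,m$ and $u=m-t$ let
$$
p_t(j)=[j]_t\,(\delta+t+j)_u,\qquad G_t(j)=p_t(j)\,p_t(k-j)=(\delta+t+j)_u(\delta+t+k-j)_u\,\psi_t(j).
$$
By \eqref{eq:split}, $G_t$ equals $(\delta+2t)_u(\delta+k)_u\,\psi_t$ plus a combination of $\psi_{t+1},\ldots,\psi_m$. Hence the $G_t$ form a basis of $E_m$. We show that for $G=G_t$ both sides of \eqref{eq:linear} are equal to
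\begin{equation}\label{eq:value}
(\delta)_m^2\,C_k(b,c)\,\frac{(b)_t(c)_t\,[k]_{2t}}{(b+\half)_t(c+\half)_t(2b+2c+k)_{2t}}.
\end{equation}

\emph{The left hand side.} Since $(\delta+t+j)_u/(\gamma)_j=(\delta+t)_u/(\delta+t)_j$, formula \eqref{eq:shift} gives
$$
\sum_{j=0}^{\infty}A_j\,p_t(j)x^j=\frac{(\delta)_m(b)_t(c)_t}{(\delta)_{2t}}\,x^t\,\hyp21{b+t,c+t}{b+c+2t+\half}.
$$
The left hand side of \eqref{eq:linear} is the coefficient of $x^k$ in the square of this series. For $k<2t$ it vanishes, and so does \eqref{eq:value}. For $k\ge2t$, Clausen's identity \eqref{eq:Clausen} shows that it equals
$$
\frac{(\delta)_m^2(b)_t^2(c)_t^2}{(\delta)_{2t}^2}\,C_{k-2t}(b+t,c+t)
=\frac{(\delta)_m^2(b)_t^2(c)_t^2}{(\delta)_{2t}^2}\cdot
\frac{C_k(b,c)\,(\delta)_{2t}(2b+2c)_{4t}\,[k]_{2t}}{(2b)_{2t}(2c)_{2t}(b+c)_{2t}(2b+2c+k)_{2t}}.
$$
This is \eqref{eq:value}, because $(2b+2c)_{4t}=16^t(b+c)_{2t}(\delta)_{2t}$ and $(2b)_{2t}(2c)_{2t}=16^t(b)_t(b+\half)_t(c)_t(c+\half)_t$.

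\emph{The right hand side.} By \eqref{eq:mult} with $M=t$, $f=\delta+t$, $\mu=u$, and by \eqref{eq:Phi},
\begin{equation}\label{eq:PhiG}
\Phi_{m,\gamma}G_t=(\delta+t+k)_u(\delta+t+z)_u\,\frac{[h]_t\,(\delta+k)_t\,[z]_t}{(\delta+h)_t}
=\frac{(\delta+k)_m\,[h]_t}{(\delta+h)_t}\,p_t(z).
\end{equation}
For the operator $\mathcal T$ we have $\sigma=\half-c-m$, $\alpha'=\half-m$ and $\beta'=1-h-c-m$. In particular $\sigma-b=1-\gamma$, so that $p_t(i)=(-1)^u[i]_t(\sigma-b-i)_u$. Now \eqref{eq:T2} at $z=-b$ gives
\begin{align}
\mathcal T\{p_t\}(-b)&=(-1)^u\,\frac{(c)_t(\half-h)_t[-b]_t\,(\half-c-m)_u(\half-b-m)_u(1-h-b-c-m)_u}{(\half-m)_m(1-h-c-m)_m}\notag\\
&=\frac{(b+\half)_m(c+\half)_m(b+c+h)_m}{(\half)_m(c+h)_m}\cdot\frac{(b)_t(c)_t\,[h-\half]_t}{(b+\half)_t(c+\half)_t(b+c+h)_t},\label{eq:Tp}
\end{align}
where we used $(1-a-m)_u=(-1)^u(a)_m/(a)_t$. Insert \eqref{eq:PhiG} and \eqref{eq:Tp} in the right hand side of \eqref{eq:linear}. All factors with index $m$ cancel except $(\delta)_m^2$, and we obtain \eqref{eq:value} from
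\[
[h]_t\,[h-\half]_t=4^{-t}[k]_{2t},\qquad (b+c+h)_t(\delta+h)_t=4^{-t}(2b+2c+k)_{2t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The coefficient of $x^k$ on the left hand side of \eqref{eq:main} is $\sum_{j=0}^kA_jA_{k-j}H(j)$. By Lemmas~\ref{lm:chain} and~\ref{lm:linear} it equals
$$
\frac{(\half)_m(\delta)_m}{(b+\half)_m(c+\half)_m}\cdot\frac{(\delta)_m}{(\delta+k)_m}\,C_k(b,c)\,R(k).
$$
Since $(\delta)_m/(\delta+k)_m=(\delta)_k/(\gamma)_k$, this is the coefficient of $x^k$ on the right hand side.
\end{proof}

Karp observed in examples that the denominator of $R$ can be moved into the parameters of the series. He asked for a general proof and for the degree of the remaining polynomial \cite[Section~4, question~2]{Karp}. The formulas above give both.

\begin{corollary}\label{cr:degree}
Suppose that $(b+\half)_m(c+\half)_m\ne0$ and that none of $2b+2c,f_1,\ldots,f_r$ is a nonpositive integer. Then
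\begin{equation}\label{eq:poly}
\left[\hyp{r+2}{r+1}{b,c,\f+\m}{b+c+m+\half,\f}\right]^2=\pert{2b,2c,b+c}{b+c+m+\half,2b+2c+2m}{\Pi},
\end{equation}
where
$$
\Pi(k)=\frac{(\half)_m(\delta)_m}{(b+\half)_m(c+\half)_m}\cdot\frac{(2b+2c+k)_{2m}}{(2b+2c)_{2m}}\,R(k)
$$
is a polynomial in $k$ of degree at most $3m$. This bound is attained.
\end{corollary}

\begin{proof}
Take the parameters generic at first. Then \eqref{eq:poly} is a restatement of \eqref{eq:main}. Up to the constant $(\f)_{\m}^{-2}$, the polynomial $H$ is a product of $m$ factors of the form $(f+j)(f+k-j)$. By \eqref{eq:split}, $H=\sum_{t=0}^mg_t(k)\psi_t$ with polynomials $g_t$ of degree at most $m-t$. Hence
$$
V(z):=(\delta+h)_m\,\Phi_{m,\gamma}H=\sum_{t=0}^{m}g_t(k)\,[h]_t\,[k+\gamma-1]_t\,[z]_t\,(\delta+h+z)_{m-t}
$$
has degree at most $2m$ in $k$. The polynomials $p_t$ do not depend on $k$. They form a basis, since $p_t(i)=0$ for $i=0,\ldots,t-1$ and $p_t(t)=t!\,(\delta+2t)_{m-t}\neq0$. So $V=\sum_tv_t(k)p_t$ with polynomials $v_t$ of degree at most $2m$. From \eqref{eq:Rnew}, \eqref{eq:Tp} and $(2b+2c+k)_{2m}=4^m(b+c+h)_m(\delta+h)_m$ we get
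$$
\Pi(k)=\frac{1}{(b+c)_m}\sum_{t=0}^{m}v_t(k)\,\frac{(b)_t(c)_t}{(b+\half)_t(c+\half)_t}\,[h-\half]_t\,(b+c+h+t)_{m-t},
$$
a polynomial of degree at most $3m$. The denominators of its coefficients involve only factors of $(\f)_{\m}$, $(b+c)_m$, $(b+\half)_m$, $(c+\half)_m$ and $(\delta+2t)_{m-t}$. These do not vanish under the hypotheses, so the result extends by continuity.

For $r=1$ and $f_1=\delta$ the left hand side of \eqref{eq:poly} is that of \eqref{eq:Clausen}. In this case $\Pi(k)$ is a nonzero multiple of $(\delta+k)_m(2b+2c+k)_{2m}$, which has degree $3m$.
\end{proof}

\begin{remark}
For $m=1$ and $f_1=f$ the last formula for $\Pi$ gives the cubic found in \cite{Karp}:
\begin{multline*}
2f^2(2b+1)(2c+1)(b+c)\,\Pi(k)=2bc\,k(k-1)(k+b+c+\half)\\
+f(f+k)\big(k^2+(8bc+4b+4c+1)k+2(2b+1)(2c+1)(b+c)\big).
\end{multline*}
For $m=2$ the bound $6$ agrees with the example $\m=(2)$ computed there. It also applies to $\m=(1,1)$, for which a polynomial of degree $8$ was reported.
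\end{remark}

\section{Concluding remarks}

We close with two further consequences of the linear form of the argument.

\begin{enumerate}
\item Formula \eqref{eq:Rnew} contains one Miller--Paris operator in place of $r+1$, and it does not involve the zeros of $F_m$. The $\psi_t$ are the Newton polynomials in $j(k-j)$ for the nodes $i(k-i)$, so the coordinates of $H$ are the divided differences
$$
g_t(k)=\sum_{i=0}^{t}F_m(i)F_m(k-i)\prod_{\substack{0\le l\le t\\ l\ne i}}\frac{1}{(i-l)(k-i-l)}.
$$
Thus $R$ is expressed through values of $F_m$ alone, as asked in \cite[Section~4, question~1]{Karp}.

\item The two factors on the left need not be equal. If $P_1,P_2$ are polynomials with $\deg P_1+\deg P_2\le2m+1$, then $G(j)=\half\big(P_1(j)P_2(k-j)+P_2(j)P_1(k-j)\big)$ is symmetric in $j$ and $k-j$, and so lies in $E_m$. Lemma~\ref{lm:linear} then evaluates the product of the perturbations of ${}_2F_1(b,c;\gamma;x)$ by $P_1$ and by $P_2$. The choice $P_1=1$ is the product studied by Karp and Shukla \cite{KS}.
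\end{enumerate}

\end{document}
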